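\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand\A{\mathbb A}
\newcommand\B{\mathbb B}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cJ{\mathcal J}
\newcommand\cM{\mathcal M}
\let\eps=\varepsilon
\newcommand\Deff{D_B^{\mathrm{eff}}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ch{\operatorname{ch}}
\newcommand\im{\operatorname{im}}
\newcommand\sign{\operatorname{sign}}
\newcommand\norm[1]{\|#1\|}
\newcommand\scal[1]{\langle#1\rangle}

\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\alph{subsection}}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
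\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}

\begin{document}

\title[A short proof of the adiabatic limit theorem]
{A short proof of the adiabatic limit theorem\\for Seifert fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goette's adiabatic limit formula for
$\eta$-invariants of Seifert fibrations, which contains the formulas of
Bismut-Cheeger and Dai. We deform the Dirac operator to a block diagonal
one, so that a single heat trace estimate with polynomial loss replaces the
resolvent analysis.

The proof also covers families whose kernels do not stabilise. We show that
such families exist even if the connections are analytic in the adiabatic
parameter, and that their $\eta$-invariants need not converge.
\end{abstract}

\maketitle

The $\eta$-invariant of Atiyah, Patodi and Singer~\cite{APS} is not local,
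and it can rarely be read off from the spectrum. On the total space of a
fibration $M\to B$, one can stretch the base by a factor $\eps^{-1}$ and
compute its limit as $\eps\to0$ instead. Bismut and Cheeger~\cite{BC} did
this for invertible fibrewise Dirac operators, and Dai~\cite{Dai} for
fibrewise operators whose kernels form a vector bundle.
Rochon~\cite{Rochon} treated invertible families over very good orbifolds.
Goette~\cite{Go} extended the formula to Seifert fibrations, and used it to
find the diffeomorphism type of a positively curved $7$-manifold.

In the presence of a fibrewise kernel, the known proofs are long.
Goette combines resolvent estimates in Schatten norms, modelled on
Bismut-Lebeau~\cite{BL}, with the uniform heat kernel estimates
of~\cite{BC} and~\cite{Dai}. The later versions for families by
Liu~\cite{Liu} and Liu-Zhan~\cite{LZ} also rest on the techniques
of~\cite{BL}. Moroianu~\cite{Mo} has a different, pseudodifferential
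approach when the base is a circle. Here we prove the general formula from
standard facts about heat kernels, without using any earlier adiabatic limit
theorem.

Let $(D_\eps)_\eps$ be an adiabatic family of Dirac operators as in
Definition~\ref{D.fam}. Its effective horizontal operator $\Deff$ and the
integral of its $\eta$-form over the inertia orbifold $\Lambda B$ are
recalled in section~\ref{S.super}. The very small eigenvalues
$\lambda_\nu(\eps)$ are the eigenvalues of $D_\eps$ of size $O(\eps^2)$,
counted with multiplicity, see Lemma~\ref{L.spec}. We put $\sign0=0$.

\begin{Theorem}[cf.\ {\cite[Theorem~0.1]{Go}}]\label{T.main}
Let $(D_\eps)_\eps$ be an adiabatic family of Dirac operators for a Seifert
fibration $p\colon M\to B$. Then the heat integral for $\eta(\Deff)$
converges, and
\begin{equation}\label{E.main1}
\lim_{\eps\to0}\Bigl(\eta(D_\eps)-\sum_\nu\sign\lambda_\nu(\eps)\Bigr)
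=\int_{\Lambda B}\hat A_{\Lambda B}(TB,\nabla^{TB})\,2\eta_{\Lambda B}(\A)
+\eta(\Deff)\;.
\end{equation}
If $\eps_0>0$ is small and $\dim\ker D_\eps$ is constant on $(0,\eps_0]$,
then
\begin{equation}\label{E.main2}
\lim_{\eps\to0}\eta(D_\eps)
=\int_{\Lambda B}\hat A_{\Lambda B}(TB,\nabla^{TB})\,2\eta_{\Lambda B}(\A)
+\eta(\Deff)+\sum_\nu\sign\lambda_\nu(\eps_0)\;.
\end{equation}
\end{Theorem}

Formula~\eqref{E.main2} is Goette's theorem. In~\cite[section~1.c]{Go}, the
number $\eps_0$ is also chosen so that the kernel has constant dimension
below it. Its existence is attributed there to the analyticity of the
connections in $\eps$, whereas for Dai it is a hypothesis, see
\cite[Theorem~0.1]{Dai} and \cite[Theorem~1.1]{LZ}. It does have to be
assumed.

\begin{Proposition}\label{P.ex}
There is an adiabatic family for $T^3\to S^1$, with connections affine linear
in $\eps$, such that $\dim\ker D_\eps$ is not constant on any interval
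$(0,\eps_0)$ and $\eta(D_\eps)$ has no limit as $\eps\to0$.
\end{Proposition}

Thus \eqref{E.main1} is the form of the theorem that holds for every
adiabatic family. The applications in~\cite{Go} are unaffected. They concern
the signature operator, whose kernel is cohomological, and invertible
fibrewise operators.

Two devices make the proof short, and we have not found them in the
literature on this problem. At heat time $\eps^{-2\mu}$, with $\mu>0$ small,
we remove the terms that couple the fibrewise kernel to its complement. The
operator then splits exactly, and no estimate for larger times is needed.
At heat time $\eps^{2\mu}$, we compare the coefficients of two asymptotic
expansions. This replaces both the uniform small time form of Getzler's
rescaling and the separate regularity proof for $\eta(\Deff)$.

The other ideas are borrowed. Varying two scaling parameters independently
goes back to~\cite{BL}, and finite rank perturbations are used for the
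noninvertible case in~\cite{Mo}. Proposition~\ref{P.local} is an estimate of
the type of \cite[Theorem~3.1]{Dai}. We prove it with Getzler's
filtration~\cite{Ge} applied to a Duhamel series, much as in~\cite{Po}, and
we treat fixed points as in~\cite{LYZ}. The gap estimate in
Lemma~\ref{L.spec} follows~\cite{BC}, and Lemma~\ref{L.large} is a weak form
of the Berline-Vergne theorem in \cite[chapter~9]{BGV}. All three are proved
below.

Section~\ref{A} fixes the notation and lists the facts that we quote.
We prove Theorem~\ref{T.main} in section~\ref{B}, and
Proposition~\ref{P.ex} in section~\ref{C}.

\section{Adiabatic Families and their \texorpdfstring{$\eta$}{eta}-Forms}
\label{A}

We work in the setting of \cite[section~1]{Go}. The notation is chosen so
that the parities of base and fibre play no role later.

\subsection{Seifert fibrations and Dirac bundles}
Let $M$ be a closed manifold and $B$ a compact, effective, oriented orbifold
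of dimension $b$. A map $p\colon M\to B$ is a \emph{Seifert fibration} if
over each small orbifold chart it has the form
$\Gamma\backslash(V\times X)\to\Gamma\backslash V$, where $X$ is a closed
manifold and the finite group $\Gamma$ acts freely on $V\times X$. Objects on
$B$ are treated as $\Gamma$-equivariant objects on the charts $V$.

Fix a horizontal bundle and metrics
$g_\eps=g^{TX}\oplus\eps^{-2}p^*g^{TB}$. Let $(e_i)$ be an orthonormal frame
of the vertical bundle $TX$. Let $(f_\alpha)$ be an oriented orthonormal
frame of $TB$, with dual frame $(f^\alpha)$ and horizontal lifts
$(\bar f_\alpha)$.

\begin{Definition}\label{D.fam}
Let $E\to M$ be a Hermitian bundle with a Clifford multiplication $c$ for
$g_1$, and with connections $\nabla^{E,\eps}$ that are smooth in
$\eps\in[0,1]$. Assume the following.
\begin{enumerate}
\item For $\eps>0$, the pair $(E,\nabla^{E,\eps})$ is a Dirac bundle on
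$(M,g_\eps)$ when $e_i$ acts by $c(e_i)$ and $\eps\bar f_\alpha$ acts by
$c_\alpha=c(\bar f_\alpha)$.
\item The fibrewise kernels of $D_X=\sum_ic(e_i)\nabla^{E,0}_{e_i}$ form a
vector orbibundle $H\to B$.
\end{enumerate}
Then the Dirac operators $D_\eps$ of these Dirac bundles form an
\emph{adiabatic family}.
\end{Definition}

Locally, $\nabla^{E,\eps}$ is the product of the spin connection of $g_\eps$
and a twist connection $\nabla^{E/S,\eps}$. We write
$\nabla^{E/S,\eps}-\nabla^{E/S,0}=\eps a_\eps$. The one-form $a_\eps$ is
globally defined, smooth in $\eps$, and commutes with Clifford
multiplication.

\subsection{Superconnections}\label{S.super}
Let $\cE=p_*E$ be the bundle with fibres $\cE_x=C^\infty(\{x\}\times X;E)$.
The connection $\nabla^{E,0}$, corrected by half the mean curvature of the
fibres, induces a unitary connection $\nabla$ on $\cE$ with
$[\nabla,c(f)]=c(\nabla^{TB}f)$ for $f\in TB$.

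An operator on $\cE_x$ is \emph{even} if it commutes with all $c_\alpha$,
and \emph{odd} if it anticommutes with them. A \emph{fibrewise operator} is
a smooth family of operators on the spaces $\cE_x$, each the sum of a
differential and a smoothing operator. Thus $D_X$ is odd, and the orthogonal
projection $P$ onto $H$ is even and fibrewise smoothing. Put $P^\perp=1-P$.
By compactness, the nonzero spectrum of $D_X$ stays away from $0$.

We multiply operator valued forms $Z=\sum_If^IZ_I$ with the Koszul sign
rule, and write $Z_{[k]}$ for the part of degree $k$. The form $Z$ is even
if each $Z_I$ has the parity of $|I|$, and odd if each $Z_I$ has the
opposite parity. Put
\[
c_\eps(Z)=\sum_I\eps^{|I|}c_IZ_I\qquad\text{and}\qquad
c_\eps(\nabla)=\eps\sum_\alpha c_\alpha\nabla_{f_\alpha}\;,
\]
where $c_I$ is the ordered product of the $c_\alpha$ with $\alpha\in I$.
The Clifford relations give
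\begin{equation}\label{E.prod}
c_\eps(Z)\,c_\eps(Z')=c_\eps\bigl(ZZ'+O(\eps^2)\bigr)\;.
\end{equation}
If $Z$ is odd and $\alpha\notin I$, then $c_IZ_I$ anticommutes with
$c_\alpha$. So for odd $Z$ with coefficients of trace class,
\begin{equation}\label{E.trace}
\Tr c_\eps(Z)=\eps^b\Bigl(\frac2i\Bigr)^{b/2}\tr_W(Z_{1\dots b})\;,
\quad\text{where}\quad
\tr_W(a)=\Bigl(\frac i2\Bigr)^{b/2}\Tr(c_1\cdots c_b\,a)
\end{equation}
and $i^{1/2}=e^{\pi i/4}$. In a local splitting $\cE=SB\otimes p_*W$, the
functional $\tr_W$ is the trace over $p_*W$ if $b$ is even, and
$(2i)^{-1/2}$ times the supertrace if $b$ is odd. These are the usual
normalisations for $\eta$-forms.

Bismut's superconnection has the form $\A=D_X+\nabla+T$, where the two-form
$T$ is a multiple of Clifford multiplication by the curvature of the
horizontal bundle. Computing the Levi-Civita connection of $g_\eps$ as in
\cite[section~4]{BC} or \cite[Theorem~10.19]{BGV}, one has
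\begin{equation}\label{E.D}
D_\eps=c_\eps\bigl(\A+\eps Y(\eps)\bigr)\qquad\text{with}\qquad
Y(\eps)=\sum_ic(e_i)\,a_\eps(e_i)+\sum_\alpha f^\alpha a_\eps(\bar f_\alpha)\;.
\end{equation}
In particular, $D_\eps=D_X+\eps D'+O(\eps^2)$ with a remainder of order
zero, where
\[
D'=\sum_\alpha c_\alpha\nabla_{f_\alpha}+A\qquad\text{and}\qquad
A=Y(0)_{[0]}\;.
\]
The \emph{effective horizontal operator} is the selfadjoint elliptic
operator $\Deff=PD'P$ on $H$.

Let $R$ be the curvature two-form of $TB$, and let
$F=\nabla^2-\frac14\sum\scal{Rf_\alpha,f_\beta}c_\alpha c_\beta$ be the
twisting curvature of $\cE$. For a superconnection $\B=\nabla+U$ with $U$
odd, $\B^2$ always means its curvature $F+[\nabla,U]+U^2$ on $p_*W$.

For $\gamma\in\Gamma$, let $N_\gamma$ be the normal bundle of the fixed set
$V^\gamma$. Its rank $n$ is even. Over $V^\gamma$, we factor the action on
$\cE$ as $\gamma=\tilde\gamma\,\gamma^W$, with
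$\tilde\gamma\in\mathrm{Spin}(N_\gamma)$ and $\gamma^W$ even. Put
\[
\hat A_{\tilde\gamma}
=\frac{(-1)^{n/2}\,\hat A(TV^\gamma)}
{\ch_{\tilde\gamma}(S^+N_\gamma-S^-N_\gamma)}\;,
\qquad\text{where}\qquad
\ch_g=\tr\bigl(g\,e^{-\text{curvature}/2\pi i}\bigr)\;.
\]
Fix finitely many small charts $V$ that cover $B$, and a subordinate
partition of unity $(\rho_V)$. For a form $Z$ with smoothing coefficients,
we put
\[
\cJ(Z)=\sum_V\frac1{\#\Gamma}\sum_{\gamma\in\Gamma}\int_{V^\gamma}
\rho_V\,\hat A_{\tilde\gamma}\;(2\pi i)^{-\deg/2}\tr_W(\gamma^WZ)\;.
\]
The sign of $\tilde\gamma$ cancels here. Collecting conjugate elements
$\gamma$ turns this sum into the integral over $\Lambda B$ against
$\hat A_{\Lambda B}(TB,\nabla^{TB})$.

Let $\delta_s$ multiply $k$-forms by $s^{-k}$. For $t=s^2$, the rescaled
superconnection $\A_t=sD_X+\nabla+s^{-1}T$ satisfies
$\A_t^2=s^2\delta_s(\A^2)$ and $\partial_s\A_t=\delta_s(D_X-T)$. So the
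definition of the orbifold $\eta$-form in \cite[section~1.c]{Go} amounts to
\begin{equation}\label{E.I}
\cI:=\int_{\Lambda B}\hat A_{\Lambda B}(TB,\nabla^{TB})\,2\eta_{\Lambda B}(\A)
=\frac2{\sqrt\pi}\int_0^\infty
\cJ\Bigl(\delta_s\bigl((D_X-T)\,e^{-s^2\A^2}\bigr)\Bigr)\,ds\;.
\end{equation}
As part of this definition, we take from~\cite{BC} that the terms with
$\gamma=1$ are integrable at $s=0$. The other terms decay rapidly there,
because $\gamma$ has no fixed point on the fibre. Convergence at infinity
will follow from Lemma~\ref{L.large}.

\subsection{Standard facts on heat kernels}\label{S.facts}
Write the points of a chart of $B$ as $x+\eps v$. In the coordinates
$(v,z)$, with $z\in X$, the metric $g_\eps$, its inverse, the Clifford
multiplication and $\nabla^{E,\eps}$ are bounded with all derivatives,
uniformly in $\eps$. Since $\Gamma$ acts freely, these are coordinates on
$M$ on balls of a fixed radius. Hence $(M,g_\eps,E)$ has uniformly bounded
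geometry, and its volume is $O(\eps^{-b})$. We use three consequences of the
classical theory. For the uniformity, see \cite[section~2]{Roe}.

\smallskip\noindent(H1)
Sobolev embeddings and elliptic estimates hold uniformly for the Sobolev
norms $\norm\cdot_k$ of $g_\eps$, $k\in\Z$. Let $Q=D_\eps+K$, with $K$ in a
bounded set of selfadjoint fibrewise smoothing operators. These are
uniformly bounded for each $\norm\cdot_k$, so $\norm\psi_k$ is uniformly
equivalent to $\norm{(1+Q^2)^{k/2}\psi}_0$. For $l\ge k$, it follows that
\[
\norm{e^{-tQ^2}\psi}_l\le C\,(1+t^{-1})^{(l-k)/2}\,\norm\psi_k
\qquad\text{and}\qquad\Tr e^{-Q^2}\le C\eps^{-b}\;.
\]

\smallskip\noindent(H2)
For each $\ell$, there are polynomials $q_\eps$ of degree less than $\ell$
such that
\[
\Tr\bigl(D_\eps e^{-s^2D_\eps^2}\bigr)=q_\eps(s)+O(\eps^{-b}s^\ell)
\qquad\text{uniformly for }s,\eps\in(0,1]\;.
\]
Indeed, the local heat expansion \cite[Theorem~2.30]{BGV} has a uniform
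remainder in bounded geometry. For each fixed $\eps$, the trace contains no
negative powers of $s$ by Bismut-Freed \cite[Theorem~2.4]{BF}. (If $\dim M$
is even, it vanishes pointwise.)

\smallskip\noindent(H3)
As $s\to0$, the function $\Tr(\Deff e^{-s^2(\Deff)^2})$ is a linear
combination of $s^{-b-1},\dots,s^{-1}$ up to a bounded term. This holds for
any operator of Dirac type on a compact orbifold of dimension $b$. In a
chart, the heat kernel is asymptotic to the sum of the $\Gamma$-translates
of the local expansion, and one applies Laplace's method along each
$V^\gamma$, see \cite{Do} and~\cite{Ma}. We assume no cancellation in this
expansion.

\section{Proof of the Limit Formula}\label{B}

Let $\phi(x)=\sign x-\frac2{\sqrt\pi}\int_0^xe^{-y^2}dy$, so that
$|\phi(x)|\le e^{-x^2}$. We study the truncated $\eta$-invariant
$\Phi(Q)=\Tr\phi(Q)$. It satisfies
\begin{equation}\label{E.Phi}
\Phi(sQ)=\frac2{\sqrt\pi}\int_s^\infty\Tr\bigl(Qe^{-y^2Q^2}\bigr)\,dy\;,
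\end{equation}
and $\eta(Q)$ is its limit as $s\to0$. For $s_0$ small and $s_1$ large, we
follow $\Phi$ along a path
\[
s_0D_\eps\quad\rightsquigarrow\quad s_1D_{\eps_1}\quad\rightsquigarrow\quad
u\Deff\oplus s_1P^\perp D_{\eps_1}P^\perp\;,
\qquad\text{where}\quad u=s_0\eps=s_1\eps_1\;.
\]
The first leg produces the $\eta$-form, the second produces the signs of the
very small eigenvalues, and the end point produces $\eta(\Deff)$. Since the
horizontal scale $u$ stays fixed, the velocity of the path is a fibrewise
operator. So one estimate, Proposition~\ref{P.local}, covers both legs.

\subsection{Decoupling the fibrewise kernel}
Put $D_\eps^\perp=P^\perp D_\eps P^\perp$, acting on $\im P^\perp$, and for
$r\in[0,1]$ put
\[
K_\eps=D_\eps-\bigl(\eps\Deff\oplus D_\eps^\perp\bigr)\qquad\text{and}\qquad
D_{\eps,r}=\bigl(\eps\Deff\oplus D_\eps^\perp\bigr)+rK_\eps\;.
\]
The off-diagonal part of $\nabla$ is $\Theta=(1-2P)[\nabla,P]$. With
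$T_\eps=T+\eps Y(\eps)$, equation~\eqref{E.D} gives
\begin{equation}\label{E.K}
K_\eps=c_\eps\bigl(G(\eps)\bigr)\;,\qquad
G(\eps)=\Theta+T_\eps-P^\perp T_\eps P^\perp-\eps PAP\;.
\end{equation}
The form $G(\eps)$ is odd and has fibrewise smoothing coefficients, and
$G(0)$ is the sum of $\Theta$ and a two-form. Hence
\begin{equation}\label{E.Dr}
D_{\eps,r}=c_\eps\bigl(\B_r+O(\eps)\bigr)\qquad\text{with}\qquad
\B_r=\A-(1-r)\,G(0)\;.
\end{equation}
In the operator norm, we have
\begin{equation}\label{E.Knorm}
K_\eps=O(\eps)\;,\qquad PK_\eps P=O(\eps^2)\;,\qquad P^\perp K_\eps P^\perp=0\;.
\end{equation}
Choose $c_0>0$ such that $\Deff$ has no nonzero eigenvalue in
$[-2c_0,2c_0]$.

\begin{Lemma}\label{L.spec}
There is $c_1>0$ such that for small $\eps$ and all $r\in[0,1]$,
\begin{enumerate}
\item the operator $D_\eps^\perp$ has no spectrum in $(-c_1,c_1)$, and
\item the operator $D_{\eps,r}$ has exactly $\dim\ker\Deff$ eigenvalues in
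$[-c_0\eps,c_0\eps]$, and these are $O(\eps^2)$, uniformly in $r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $D_X$ is odd,
$D_XD'+D'D_X=\sum c_\alpha[\nabla_{f_\alpha},D_X]+D_XA+AD_X$ is a fibrewise
operator of order one. For $\psi\in\im P^\perp$, the fibrewise elliptic
estimate and the spectral gap of $D_X$ give
\[
\norm{(D_X+\eps P^\perp D')\psi}^2
\ge\norm{D_X\psi}^2+\eps\scal{(D_XD'+D'D_X)\psi,\psi}
\ge(1-C\eps)\,\norm{D_X\psi}^2\;.
\]
The remaining part of $D_\eps^\perp$ is $O(\eps^2)$, so (1) follows.

Let $D_{\eps,r}\psi=\lambda\psi$ with $\psi\ne0$ and $|\lambda|\le c_0\eps$.
Put $\psi_0=P\psi$ and $\psi_1=P^\perp\psi$. Then
\[
(D_\eps^\perp-\lambda)\psi_1=-rP^\perp K_\eps\psi_0\qquad\text{and}\qquad
(\eps\Deff-\lambda)\psi_0=-rPK_\eps(\psi_0+\psi_1)\;.
\]
By (1) and~\eqref{E.Knorm}, the first equation gives
$\norm{\psi_1}\le C\eps\norm{\psi_0}$, so $\psi_0\ne0$. The second then
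gives $\norm{(\eps\Deff-\lambda)\psi_0}\le C\eps^2\norm{\psi_0}$. By the
choice of $c_0$, this forces $|\lambda|\le C\eps^2$. In particular, no
eigenvalue crosses $\pm c_0\eps$ as $r$ varies, and we may count the
eigenvalues at $r=0$.
\end{proof}

From now on, $\eps$ is small enough for this lemma. Let $\sigma(\eps,r)$ be
the sum of the signs of the eigenvalues in~(2). Then $\sigma(\eps,0)=0$ and
$\sigma(\eps,1)=\sum_\nu\sign\lambda_\nu(\eps)$. Put
\[
\Psi(s,\eps,r)=\Phi(sD_{\eps,r})-\sigma(\eps,r)\;.
\]
Near any given parameter, the spectrum of $Q=sD_{\eps,r}$ avoids fixed
neighbourhoods of the two points $\pm sc_0\eps$. So locally $\Psi=\Tr f(Q)$
for a Schwartz function $f$ that equals $\phi-\sign$ between these
neighbourhoods and $\phi$ beyond them. On the spectrum,
$f'(x)=-\frac2{\sqrt\pi}e^{-x^2}$. Hence $\Psi$ has no jumps, and the usual
formula $d\Tr f(Q)=\Tr(dQ\,f'(Q))$ gives
\begin{equation}\label{E.var}
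d\Psi=-\frac2{\sqrt\pi}\,\Tr\bigl(dQ\;e^{-Q^2}\bigr)\;.
\end{equation}

\subsection{The heat trace estimate}
The following estimate may lose any fixed power of $s$ and of $s^{-1}$.
This is why Duhamel's formula suffices to prove it.

\begin{Proposition}\label{P.local}
Let $Z(\eps)$ be an odd form on $B$ with values in fibrewise operators of
bounded order, smooth in $\eps\in[0,1]$. There are $C$ and $N$ such that for
all $s>0$, all $r\in[0,1]$ and all small $\eps$,
\[
\Bigl|\Tr\Bigl(c_\eps\bigl(Z(\eps)\bigr)\,e^{-s^2D_{\eps,r}^2}\Bigr)
-\cJ\Bigl(\delta_s\bigl(Z(0)\,e^{-s^2\B_r^2}\bigr)\Bigr)\Bigr|
\le C\eps\,(s+s^{-1})^N\;.
\]
\end{Proposition}

\begin{proof}
Put $t=s^2$ and $Q=D_{\eps,r}$. The constants $C$ and $N$ may change from
line to line. They are uniform in $r$ and in the point
$x\in\operatorname{supp}\rho_V$ that we now fix.

\emph{Step 1. The formal heat kernel.}
By~\eqref{E.Dr}, $Q=c_\eps(\nabla)+c_\eps(U)$ with $U$ odd, smooth in
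$\eps$, and equal to $\B_r-\nabla$ at $\eps=0$. The anticommutator of
$c_\alpha$ and $c_\eps(U)$ is $-2\eps\,c_\eps(\iota_{f_\alpha}U)$. So the
Lichnerowicz formula on $B$ gives
\begin{multline}\label{E.Lich}
Q^2=\eps^2\Bigl(\nabla^*\nabla+\frac{\mathrm{scal}_B}4\Bigr)+c_\eps(F)
+\sum_\alpha\eps c_\alpha\,c_\eps(\nabla_{f_\alpha}U)+c_\eps(U)^2\\
-2\eps\sum_\alpha c_\eps(\iota_{f_\alpha}U)\,\eps\nabla_{f_\alpha}\;.
\end{multline}

Use the coordinates $v\mapsto\exp_x(\eps v)$ on $V$, and trivialise $TB$ and
$\cE$ by parallel transport along the rays. This transport is induced by
horizontal lifts, so it preserves the class of fibrewise operators. The
$c_\alpha$ become constant. The connection form of $\nabla$ is the sum of an
even fibrewise operator and the spin connection form of $B$. The latter
vanishes at $x$, and its linear term is given by the curvature. Hence, as
formal power series in $\eps$,
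\begin{equation}\label{E.nabla}
\eps\nabla_{f_\alpha}
=c_\eps\Bigl(\partial_\alpha+\frac14\scal{Rv,f_\alpha}+O(\eps)\Bigr)\;,
\end{equation}
where $\partial_\alpha=\partial/\partial v_\alpha$ and $R$ is taken at $x$.
By \eqref{E.prod}, \eqref{E.Lich} and~\eqref{E.nabla},
\[
Q^2=c_\eps\bigl(\cH+\B_r^2|_x+O(\eps)\bigr)\qquad\text{with}\qquad
\cH=-\sum_\alpha\Bigl(\partial_\alpha+\frac14\scal{Rv,f_\alpha}\Bigr)^2\;.
\]
In other words, $Q^2$ has a Taylor series $\sum_j\eps^jL_j$ with the
following properties. Each $L_j$ is a differential operator in $v$ whose
coefficients are polynomials in $v$ with values in fibrewise operators. It
has Clifford degree at most $j$, and its part of Clifford degree $j$
corresponds to $(\cH+\B_r^2|_x)_{[j]}$. In particular,
$L_0=-\sum\partial_\alpha^2+D_X^2|_x$.

Define functions $k_0,\dots,k_b$ of $t$ and $v$, with values in operators on
$\cE_x$, by
\begin{equation}\label{E.rec}
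k_0=\frac{e^{-|v|^2/4t}}{(4\pi t)^{b/2}}\,e^{-tD_X^2}\;,\qquad
k_j(t)=-\sum_{l=1}^j\int_0^te^{-(t-t')L_0}L_l\,k_{j-l}(t')\,dt'\;.
\end{equation}
By induction, $k_j$ has Clifford degree at most $j$. So
$\sum_{j\le b}\eps^jk_j=c_\eps(k(\eps;t,v))$ for an even form $k$ that is
polynomial in $\eps$. The parts of Clifford degree $j$ of the $k_j$
obey~\eqref{E.rec} with exterior products in place of Clifford products.
This recursion is the finite Duhamel series of $\cH+\B_r^2|_x$, and the two
summands commute. By Mehler's formula \cite[section~4.2]{BGV},
\begin{equation}\label{E.Mehler}
\begin{aligned}
k(0;t,v)&=\cM_t(v)\,e^{-t\B_r^2|_x}\;,\\
\cM_t(v)&=(4\pi t)^{-b/2}\,{\det}^{1/2}\Bigl(\frac{tR/2}{\sinh(tR/2)}\Bigr)
\exp\Bigl(-\frac1{4t}\Bigl\langle v,\frac{tR}2\coth\frac{tR}2\,v\Bigr\rangle\Bigr)\;.
\end{aligned}
\end{equation}

\emph{Step 2. Comparison with the true heat kernel.}
Call a family $\psi(t)$ of distributional sections over $\R^b\times X$
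\emph{moderate} if there is $m$ such that for all monomials $v^\nu$ and
all~$l$,
\begin{equation}\label{E.mod}
\norm{v^\nu\psi(t)}_{-m}\le C(1+t)^N\qquad\text{and}\qquad
\norm{v^\nu\psi(t)}_l\le C(t+t^{-1})^N\;,
\end{equation}
with $C$ and $N$ depending on $\nu$ and $l$. The operators $L_j$ preserve
this property. The semigroup $e^{-tL_0}$ is the product of the Euclidean
heat semigroup and $e^{-tD_X^2}$. On these weighted norms it is bounded by
a power of $1+t$, and it gains any number of derivatives at the cost of a
power of $t+t^{-1}$. So $\int_0^te^{-(t-t')L_0}\psi(t')\,dt'$ is moderate if
$\psi$ is. For its second bound, use the first bound for $\psi$ and the gain
of derivatives where $t'\le t/2$, and the second bound for $\psi$ where
$t'\ge t/2$.

Hence $k_j\varphi$ is moderate for each distribution $\varphi$ on $X$, with
bounds linear in a Sobolev norm of $\varphi$. So $k_j$ is a Schwartz
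function of $v$ with values in smoothing operators, and each seminorm is
$O((t+t^{-1})^N)$. The same holds for the derivatives of $k_j$ with respect
to $x$, which satisfy a recursion of the same kind.

Let $\chi$ be a radial cutoff function with small support that equals $1$
near $0$. For $\varphi$ a Dirac measure at $z\in X$, put
$\psi=\chi(\eps v)\sum_{j\le b}\eps^jk_j\varphi$. Then
\[
(\partial_t+Q^2)\psi=\eps^{b+1}\psi'\;,
\]
with $\psi'$ moderate uniformly in $\eps$ and $z$. Indeed, on the support of
the cutoff, the Taylor remainders of the coefficients of $Q^2$ are
$O(\eps^{b+1}(1+|v|)^{b+1})$ with all derivatives. The derivatives of the
cutoff are supported where $1\le C\eps|v|$, so they obey the same bound.

The sum $\sum_\gamma\gamma\psi$ descends to $M$, and its initial value is
the Dirac measure at the point $[x,z]$. On the support of the cutoff, the
Sobolev norms in~\eqref{E.mod} are uniformly equivalent to those of
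$g_\eps$. By Duhamel's formula, $\sum_\gamma\gamma\psi$ differs from the
heat kernel of $Q^2$ with source $[x,z]$ by
\[
\eps^{b+1}\int_0^te^{-(t-t')Q^2}\sum_\gamma\gamma\psi'(t')\,dt'\;.
\]
Split this integral at $t/2$ as before and use~(H1). The difference is
$O(\eps^{b+1}(t+t^{-1})^N)$ in every Sobolev norm, hence also in every
$C^l$-norm.

Now apply $c_\eps(Z(\eps))$ and integrate over the diagonal, whose volume is
$O(\eps^{-b})$. Up to an error of the size allowed in the proposition, our
trace equals
\begin{equation}\label{E.sum}
\sum_V\frac1{\#\Gamma}\sum_{\gamma\in\Gamma}\eps^{-b}\int_V\rho_V(x)\,\chi(\xi)\,
\Tr_{\cE_x}\Bigl(c_\eps\bigl(Z(\eps)\bigr)\,\gamma\,\Pi\,
c_\eps\bigl(k(\eps;t,\xi/\eps)\bigr)\Bigr)\,dx\;.
\end{equation}
Here $\xi=\exp_x^{-1}(\gamma^{-1}x)$, and $\Pi$ is the parallel transport
from $x$ to $\gamma^{-1}x$ along the geodesic.

\emph{Step 3. The fixed point contributions.}
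Fix $\gamma$. The length $|\xi|$ is comparable to the distance from $x$ to
$V^\gamma$. Since $k$ decays rapidly in $v$, we may restrict to a thin tube
around $V^\gamma$ and drop $\chi$. Substitute $x=\exp_y(\eps w)$ with
$y\in V^\gamma$ and $w\in N_{\gamma,y}$, and trivialise along the rays
from~$y$. Then $\gamma$ acts by the constant operator
$\tilde\gamma\,\gamma^W$, and
\begin{gather*}
dx=\eps^n\bigl(1+O(\eps)\bigr)\,dw\,dy\;,\qquad
\xi/\eps=\gamma^{-1}w-w+O(\eps)\;,\\
\eps^n\tilde\gamma=c_\eps\bigl(\tilde\gamma_{[n]}+O(\eps)\bigr)\;,\qquad
\Pi=c_\eps\bigl(e^{-\frac14\scal{Rw,\gamma^{-1}w}}+O(\eps)\bigr)\;,
\end{gather*}
where $\tilde\gamma_{[n]}$ is the top degree part of $\tilde\gamma$. For the
last formula, write $\Pi$ as the product of a spin holonomy and an even
operator. The even operator is smooth in $\eps w$ on smooth sections, and it
is the identity at $\eps w=0$. The spin holonomy is obtained by
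integrating~\eqref{E.nabla} from $w$ to $\gamma^{-1}w$.

All these remainders grow at most polynomially in $w$. They are absorbed by
the decay of $k$, because $|\xi/\eps|$ is comparable to $|w|$. The same
applies to the errors made in replacing $x$ by $y$ in $\rho_V$, $Z$ and $k$.
By \eqref{E.prod}, \eqref{E.trace} and~\eqref{E.Mehler}, the term of
$\gamma$ in~\eqref{E.sum} is therefore, up to $O(\eps(t+t^{-1})^N)$, the
integral over $y\in V^\gamma$ of $\rho_V(y)$ times the coefficient of
$f^1\cdots f^b$ in
\begin{equation}\label{E.top}
\Bigl(\frac2i\Bigr)^{b/2}\tilde\gamma_{[n]}
\int_{N_{\gamma,y}}e^{-\frac14\scal{Rw,\gamma^{-1}w}}\,
\cM_t(\gamma^{-1}w-w)\,dw\;\tr_W\bigl(Z(0)\,\gamma^We^{-t\B_r^2}\bigr)\;.
\end{equation}

The form $\tilde\gamma_{[n]}$ is a multiple of the normal volume form. So
all other forms may be restricted to $V^\gamma$. There, $Z(0)$ commutes with
$\gamma^W$ and $R$ commutes with $\gamma$. The Gaussian integral is a power
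series in $R$, so it suffices to compute it for small numerical $R$, and
then $N_{\gamma,y}$ splits into invariant planes. On such a plane with
complex structure $J$, let $\gamma=e^{\theta J}$ and $tR=\varrho J$. The top
coefficient of $\tilde\gamma$ is $\sin\frac\theta2$, and the plane
contributes
\[
\frac2i\,\sin\frac\theta2\cdot\frac1{4\pi t}\,\frac{\varrho/2}{\sin(\varrho/2)}
\int_{\R^2}\exp\biggl(
-\frac{\varrho\,\sin\frac\theta2\,\sin\frac{\theta-\varrho}2}
{2t\,\sin\frac\varrho2}\,|w|^2\biggr)\,dw
=\frac1{2i\sin\frac{\theta-\varrho}2}\;.
\]
This is the corresponding factor of $\hat A_{\tilde\gamma}$, with $tR$ in
place of $R/2\pi i$. The $d=b-n$ tangential directions contribute
$(2\pi it)^{-d/2}\det^{1/2}\bigl(\frac{tR/2}{\sinh(tR/2)}\bigr)$. Finally,
distribute the factor $(2\pi it)^{-d/2}$ according to form degree. This
turns $tR$ into $R/2\pi i$, and it applies $(2\pi i)^{-\deg/2}\delta_s$ to
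the trace in~\eqref{E.top}. Summing over $V$ and $\gamma$ gives
$\cJ(\delta_s(Z(0)e^{-s^2\B_r^2}))$.
\end{proof}

\subsection{The superconnections at large time}
The next lemma concerns only operators on the fibres. It shows that the
second leg of our path contributes no local term.

\begin{Lemma}\label{L.large}
For $s\ge1$ and uniformly in $r$, the blocks of $\delta_se^{-s^2\B_r^2}$
with respect to $P$ and $P^\perp$ are smoothing operators of size
\[
\begin{pmatrix}O(1)&O(s^{-1})\\O(s^{-1})&O(s^{-2})\end{pmatrix}\;.
\]
\end{Lemma}

\begin{proof}
Write $s^2\delta_s(\B_r^2)=s^2D_X^2+sF'+F''$. Here $F'$ is the
supercommutator of $D_X$ with the connection part of $\B_r$, so $PF'P=0$.
The term $F''$ has form degree at least two and is a bounded family of
fibrewise operators. Expand the exponential in its finite Duhamel series,
and split each heat operator into $P$ and $P^\perp e^{-t_js^2D_X^2}$. We
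obtain integrals over simplices $t_0+\dots+t_k=1$ of words
\[
S_0F_1S_1\cdots F_kS_k\;,\qquad
S_j\in\bigl\{P,\,P^\perp e^{-t_js^2D_X^2}\bigr\}\;,\quad F_j\in\{sF',F''\}\;.
\]
A factor $S_j$ of the second kind has norm at most $Ce^{-ct_js^2}$ on each
Sobolev space, for some $c>0$. A word without a factor $P$ is smoothing and
exponentially small, because some $t_j$ is at least $1/(k+1)$.

Any other word is smoothing because $P$ is. Suppose it has $q$ factors of
the second kind, $e$ of them at the ends. If the word is nonzero, each
factor $sF'$ is adjacent to one of these, so there are at most $2q-e$
factors $sF'$. Integrating over the $q$ variables $t_j$ gains $s^{-2q}$.
Hence the word contributes $O(s^{-e})$.
\end{proof}

Since $D_X=P^\perp D_XP^\perp$, the integrand in~\eqref{E.I} is $O(s^{-2})$.
Moreover, $s\,\delta_sG(0)=\Theta+O(s^{-1})$ with $\Theta$ off-diagonal, and
$P$ commutes with $\gamma^W$ and with the $c_\alpha$. Hence
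\begin{equation}\label{E.second}
s\,\cJ\Bigl(\delta_s\bigl(G(0)\,e^{-s^2\B_r^2}\bigr)\Bigr)=O(s^{-1})\;.
\end{equation}

\subsection{Integration along the path}

\begin{Proposition}\label{P.path}
There is $\mu>0$ such that as $\eps\to0$, uniformly for $x\in[1,2]$,
\[
\Phi(x\eps^\mu D_\eps)-\sum_\nu\sign\lambda_\nu(\eps)
=\cI+\Phi\bigl(x\eps^{1+\mu}\Deff\bigr)+o(1)\;.
\]
\end{Proposition}

\begin{proof}
The operator $D_\eps-\eps\,\partial_\eps D_\eps$ contains no horizontal
derivatives. By~\eqref{E.D}, it equals $c_\eps(Z(\eps))$ for a smooth odd
family with $Z(0)=D_X-T$. Let $N$ be an exponent for which
Proposition~\ref{P.local} holds for both $Z$ and $G$. Put
\[
\mu=\frac1{N+2}\;,\qquad s_0=x\eps^\mu\;,\qquad s_1=\eps^{-\mu}\;,\qquad
u=s_0\eps\;,\qquad\eps_1=\frac u{s_1}\;.
\]
The left hand side in the proposition is $\Psi(s_0,\eps,1)$.

The first leg is $s\mapsto sD_{u/s}$ for $s\in[s_0,s_1]$. Its velocity is
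$c_{u/s}(Z(u/s))$, and $u/s\le\eps$. By \eqref{E.var},
Proposition~\ref{P.local} and~\eqref{E.I},
\begin{align*}
\Psi(s_0,\eps,1)-\Psi(s_1,\eps_1,1)
&=\frac2{\sqrt\pi}\int_{s_0}^{s_1}
\cJ\Bigl(\delta_s\bigl((D_X-T)\,e^{-s^2\A^2}\bigr)\Bigr)\,ds
+O\bigl(\eps^{1-\mu(N+1)}\bigr)\\
&=\cI+o(1)\;.
\end{align*}
The second leg is $r\mapsto s_1D_{\eps_1,r}$, with velocity
$s_1c_{\eps_1}(G(\eps_1))$. By \eqref{E.var}, Proposition~\ref{P.local}
and~\eqref{E.second},
\[
\Psi(s_1,\eps_1,1)-\Psi(s_1,\eps_1,0)=O(s_1^{-1})+O(\eps s_1^{N+1})=o(1)\;.
\]
At its end the operator is a direct sum, so
\[
\Psi(s_1,\eps_1,0)=\Phi(u\Deff)+\Phi(s_1D_{\eps_1}^\perp)\;.
\]
By Lemma~\ref{L.spec}~(1) and~(H1),
\[
\bigl|\Phi(s_1D_{\eps_1}^\perp)\bigr|
\le e^{-c_1^2(s_1^2-1)}\,\Tr e^{-D_{\eps_1,0}^2}
\le C\eps_1^{-b}\,e^{-c_1^2s_1^2}\;.
\]
This tends to zero, because $\eps_1\ge\eps^{1+2\mu}$ and $s_1=\eps^{-\mu}$.
\end{proof}

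\subsection{Removing the truncation}
It remains to pass from $\Phi$ to $\eta$ on both sides. The free parameter
$x$ lets us do this by linear algebra.

\begin{proof}[Proof of Theorem~\ref{T.main}]
Choose $\ell\ge b/\mu$. By \eqref{E.Phi} and~(H2), there are polynomials
$p_\eps$ of degree at most $\ell$ such that, uniformly for $x\in[1,2]$,
\[
\Phi(x\eps^\mu D_\eps)=p_\eps(x)+O(\eps^\mu)\qquad\text{and}\qquad
p_\eps(0)=\eta(D_\eps)\;.
\]
By \eqref{E.Phi} and~(H3), there are constants $\beta_0,\dots,\beta_b$ and
$\eta_0$ such that
\[
\Phi(u\Deff)=\sum_{k=1}^b\beta_ku^{-k}+\beta_0\log u+\eta_0+O(u)
\qquad\text{as }u\to0\;.
\]
So by Proposition~\ref{P.path}, the functions
\[
x\longmapsto p_\eps(x)-\sum_\nu\sign\lambda_\nu(\eps)-\cI-\eta_0
-\sum_{k=1}^b\beta_k\bigl(x\eps^{1+\mu}\bigr)^{-k}
-\beta_0\log\bigl(x\eps^{1+\mu}\bigr)
\]
tend to zero uniformly on $[1,2]$. They lie in the finite dimensional space
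with basis $x^{-b},\dots,x^\ell,\log x$. Hence each of their coefficients
tends to zero.

The coefficients of $x^{-k}$ and of $\log x$ show that
$\beta_0=\dots=\beta_b=0$. Thus the singular terms in~(H3) vanish, and the
heat integral for $\eta(\Deff)$ converges to $\eta_0$. By the Mellin
transform, $\eta_0$ is also the value at zero of the $\eta$-function of
$\Deff$. The constant coefficient now gives~\eqref{E.main1}.

The very small eigenvalues are continuous in $\eps>0$. So the numbers of
positive and of negative ones are both lower semicontinuous. If
$\dim\ker D_\eps$ is constant on $(0,\eps_0]$, the sum of these two numbers
is constant, hence each of them is. This proves~\eqref{E.main2}.
\end{proof}

\section{A Family without Adiabatic Limit}\label{C}

Since $D_\eps$ is a singular perturbation of $D_X$, analytic coefficients do
not make its eigenvalues analytic at $\eps=0$. We construct a very small
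eigenvalue whose zeros accumulate there.

\begin{proof}[Proof of Proposition~\ref{P.ex}]
Let $M=(\R/2\pi\Z)^3$ be flat, with coordinates $(\theta,z_1,z_2)$, and let
$p$ be the projection to $\theta$. Let $E=\C^2\otimes\C^3$, and let
$\tau_1,\tau_2,\tau_3$ be the Pauli matrices. The vectors
$\partial_\theta,\partial_{z_1},\partial_{z_2}$ act by
$-i\tau_1,-i\tau_3,-i\tau_2$. For smooth functions $g_\pm(\theta)$ to be
chosen, put
\[
\kappa=\begin{pmatrix}0&0&0\\g_+&0&0\\g_-&0&0\end{pmatrix}\;,\quad
a_0=\frac{\kappa+\kappa^*}2\;,\quad
a_1=\operatorname{diag}\Bigl(0,\frac12,-\frac12\Bigr)\;,\quad
a_2=\frac{i(\kappa-\kappa^*)}2\;,
\]
and $\nabla^{E,\eps}=d+i(a_0\,d\theta+a_1\,dz_1+\eps a_2\,dz_2)$. The kernel
of $D_X$ consists of the fibrewise constant sections with values in
$\C^2\otimes(1,0,0)$. So we have an adiabatic family with
$\Deff=-i\tau_1\partial_\theta$, and there are two very small eigenvalues.

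The operator $D_\eps$ preserves the Fourier modes in $(z_1,z_2)$. For small
$\eps$, it is invertible on the nonzero modes by Lemma~\ref{L.spec}~(1). On
the zero mode, it equals
\[
-i\eps\tau_1\partial_\theta+\tau_3\otimes a_1
+\eps\,(\tau_+\otimes\kappa+\tau_+^*\otimes\kappa^*)\;,
\qquad\text{where}\quad
\tau_+=\begin{pmatrix}0&1\\0&0\end{pmatrix}\;.
\]
Write a section as a triple $(\psi_0,\psi_+,\psi_-)$ of $\C^2$-valued
functions of $\theta$, with $\psi_0=(\xi,\zeta)$. It lies in the kernel if
and only if
\[
\Bigl(-i\eps\tau_1\partial_\theta\pm\frac{\tau_3}2\Bigr)\psi_\pm
=-\eps g_\pm\binom\zeta0\;,\qquad\zeta'=0\;,\qquad
i\xi'=\bar g_+\psi_{+,1}+\bar g_-\psi_{-,1}\;.
\]
Thus $\zeta$ is constant, and it determines $\psi_\pm$. The last equation is
solvable if and only if its right hand side has mean zero. In terms of
Fourier coefficients, this means
\[
\zeta\,h(\eps)=0\;,\qquad\text{where}\qquad
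h(\eps)=\sum_{k\in\Z}\frac{|\hat g_+(k)|^2-|\hat g_-(k)|^2}{\eps^2k^2+1/4}\;.
\]
So the kernel has dimension two if $h(\eps)=0$, and dimension one otherwise.

Let $w$ be a smooth, even, real, $2\pi$-periodic function, and put
$\hat g_\pm(k)=\max(\pm\hat w(k),0)^{1/2}$. These coefficients decay
rapidly, so $g_\pm$ are smooth. With $\lambda=1/(2\eps)$, the number
$h(\eps)$ is a positive multiple of the Laplace transform
\[
\sum_k\frac{\lambda\,\hat w(k)}{\lambda^2+k^2}
=\int_0^\infty e^{-\lambda\theta}\,w(\theta)\,d\theta\;.
\]
We take $w=\sum_{j\ge1}(-1)^jd_jw_j$, where $w_j\ge0$ is a nonzero even
periodic bump function supported in $2^{-j-1}<|\theta|<2^{-j}$ modulo
$2\pi$. As $\lambda\to\infty$, the transform of $w_j$ dominates those of
$w_1,\dots,w_{j-1}$. So we can choose $d_j>0$ with
$\norm{d_jw_j}_{C^j}\le2^{-j}$, and then $\lambda_j>j$ at which the
transform of the $j$-th partial sum has the sign $(-1)^j$. The later
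coefficients are taken so small that this sign persists.

Then $w$ is smooth, and $h$ changes its sign infinitely often as $\eps\to0$.
The sum $\sum_\nu\sign\lambda_\nu(\eps)$ is $0$ at the zeros of $h$ and
$\pm1$ elsewhere. By~\eqref{E.main1}, $\eta(D_\eps)$ has no limit.
\end{proof}

\end{document}
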